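\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ba}{\mathfrak B_a}
\allowdisplaybreaks

\begin{document}

\title{Tangencies of a marked point with the preperiodic curves of a family of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A non-torsion section of a non-isotrivial elliptic surface is tangent to torsion multisections at only finitely many points. This is a statement about Latt\`es maps, and we study it for an arbitrary family of rational maps of degree $d\ge2$ over a curve, with an arbitrary active marked point, both defined over a number field. There is then no Betti foliation and no differential equation. We prove that for large $n$ the marked point is tangent to a preperiodic curve at no more than $\exp((\log n)^{20})$ parameters where its orbit has at most $n$ points and avoids critical and parabolic points. B\'ezout's theorem gives only $O(d^n)$. If the marked point is active at some $J$-stable parameter, we prove that there are finitely many such tangencies in all. The main step is to control how closely the orbit returns to the critical points, along its whole length and for most Galois conjugates of the parameter.
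\end{abstract}

\section{Introduction}

Let $\sigma$ be a non-torsion section of a non-isotrivial elliptic surface over a complex curve. Corvaja-Demeio-Masser-Zannier~\cite{CDMZ} and Ulmer-Urz\'ua~\cite{UU1} proved that $\sigma$ meets the torsion multisections transversally, with finitely many exceptions. Ulmer-Urz\'ua~\cite{UU2} bounded the number of exceptions. Mok-Ng~\cite{MN} obtained an integral formula for the total Betti multiplicity by counting the zeros of the \textit{verticality} $\eta_\sigma$, which satisfies a first order differential equation. For recent work on multiplicities of sections of abelian schemes, see~\cite{Ga}.

The torsion points of an elliptic curve correspond to the preperiodic points of a Latt\`es map, and the form $\sigma^*\mu$ of~\cite{MN} corresponds to the bifurcation measure of a marked point. So the question of transversality makes sense for every family of rational maps. For critical points varying over the whole moduli space, it belongs to the theory of Thurston rigidity (see~\cite{BE}). That theory does not apply to an arbitrary marked point over an arbitrary curve. Neither do the proofs for elliptic surfaces, since in general the preperiodic curves cross, ramify over the base and have unbounded slopes.

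Let $K\subset\C$ be a number field and $B$ a smooth projective geometrically irreducible curve over $K$. Let $f\in K(B)(z)$ have degree $d\ge2$, and let $B^0\subset B$ be a dense affine open set over which $f$ gives rational maps $f_t$ of degree $d$. For a \textit{marked point} $a\in\PP^1(K(B))$ write $a_j(t)=f_t^j(a(t))$. We say that $a$ is \textit{active} at $t\in B^0(\C)$ if the sequence $(a_j)$ is not normal near $t$. We always assume that $a$ is active somewhere. For non-isotrivial $f$, this only says that $a$ is not preperiodic over $K(B)$ (DeMarco~\cite{De2}).

\begin{definition}\label{def}
A point $t\in B^0(\C)$ is a preperiodic parameter of length $n$ if the orbit of $a(t)$ under $f_t$ has exactly $n$ points. It is regular if this orbit contains no critical point and the multiplier of its cycle is not a root of unity. In this case $a(t)$ is a simple root of every equation $f_t^i(z)=f_t^{i'}(z)$, $i\neq i'$, that it satisfies, and so it has a unique holomorphic continuation $z_0(t')$ as a preperiodic point. The multiplicity $m_t$ is the order of contact of $a$ and $z_0$ at $t$.
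\end{definition}

Let $\Ba$ be the set of regular preperiodic parameters with $m_t\ge2$, and let $\Ba(n)$ be the subset of those of length at most $n$. Since $\deg a_n$ grows like $d^n$, we have $|\Ba(n)|=O(d^n)$. We know of no earlier subexponential bound in this generality. Our main result is the following.

\begin{theorem}\label{main}
For every family $f$ and every active marked point $a$ over a number field, and for all sufficiently large $n$,
$$
|\Ba(n)|\le\exp\big((\log n)^{20}\big).
$$
\end{theorem}

\noindent\textbf{Remark.} Some regularity condition is needed. For $f_t(z)=z^2+t$ and $a=0$ we have $a_{n+1}-a_1=a_n^2$, which has exponentially many multiple roots. We have not tried to optimize the exponent $20$.

\medskip
Since $\Ba(n)$ is invariant under $\mathrm{Gal}(\overline K/K)$, we obtain a criterion for transversality.

\begin{corollary}\label{degree}
For $n$ large, every regular preperiodic parameter $t$ of length $n$ with $[K(t):K]>\exp((\log n)^{20})$ has $m_t=1$.
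\end{corollary}

Recall that the $J$-stable parameters, near which the Julia set moves holomorphically, form a dense open subset of $B^0(\C)$ (see~\cite{Mc}, Chapter 4 therein).

\begin{theorem}\label{stable}
If $a$ is active at some $J$-stable parameter, then $\Ba$ is finite.
\end{theorem}

The hypothesis holds, for instance, if at a single parameter $f_t$ is hyperbolic and $a(t)$ lands on a repelling cycle. It also holds for Latt\`es families, so that Theorem~\ref{stable} contains the finiteness of torsion tangencies on elliptic surfaces over $\overline\Q$ (Section~\ref{stable section}).

We expect $\Ba$ to be finite in all cases, but we do not prove this. Outside the setting of Theorem~\ref{stable} we also do not bound the individual multiplicities $m_t$. The obstacle to finiteness is that the orbit of a parameter of small degree might pass extremely close to a critical point at every Galois conjugate. The same kind of difficulty is at the heart of Ih's conjecture~\cite{BIR}, and equidistribution alone does not remove it~\cite{Au}.

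We now describe the method and its sources. The verticality $\eta_\sigma$ is replaced by the partial sums of the transversality series of Tsujii~\cite{Ts} and Levin~\cite{Le}. These stay away from zero if the derivative of $f_t^j$ grows at the rate of the Lyapunov exponent along the \textit{whole} orbit. For almost every parameter with respect to the bifurcation measure, growth of derivatives is studied in~\cite{DGV} and~\cite{DR}, but the preperiodic parameters form a null set. Ji-Xie~\cite{JX} used heights to control the recurrence of critical orbits at the conjugates of postcritically finite parameters. In our setting the critical points need not have small height. Liouville's inequality then bounds the proportion of conjugates with an exponentially close return at time $j$ by $O(1/j)$, which just fails to be summable. We improve on it with an auxiliary polynomial and a zero estimate that uses the dynamics. The polynomial is an explicit form of the perturbation of metrics in Yuan~\cite{Yu}; see Yap~\cite{Ya} for a related quantitative result.

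The article is arranged as follows. Section~\ref{height section} collects the facts on heights and on the bifurcation measure. Section~\ref{vert section} introduces the verticality and estimates derivatives along the orbit, apart from the effect of very close returns to the critical points. Those returns are treated in Section~\ref{return section}. The two theorems are proved in Section~\ref{count section}.

\section{Heights and the bifurcation measure of a marked point}\label{height section}

\subsection{Local estimates}

We are free to delete finitely many parameters, to enlarge $K$, to pass to a finite cover of $B$ and to conjugate by $\mathrm{PGL}_2(K)$. So we assume that
$$
R:=K[B^0]=K[u,1/\Delta][y],
$$
where $u$ is a non-constant function on $B$, $0\ne\Delta\in K[u]$, and $y$ is integral over $K[u]$ with discriminant invertible in $K[u,1/\Delta]$. Thus $u$ is a local coordinate everywhere on $B^0$. We assume that $a$ and the critical points $c_1,\dots,c_{2d-2}$ of $f$, listed with multiplicity, belong to $R$. We also assume that $f$ lifts to a pair $F$ of binary forms over $R$ whose resultant is a unit. Its iterates are denoted by $F^{(j)}$.

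The letter $C$ and the symbol $O$ denote constants that depend only on these data and on the discs $U,U^+$ chosen below. They may change from line to line. A prime denotes $d/du$, and tangent vectors to $\PP^1(\C)$ are measured in the spherical metric.

A sum $\sum_v$ is taken over the places of a number field containing the quantities involved, with the weights used for the absolute height. For a point $t$ of $B^0$ over $\C_v$ put
$$
w_v(t)=\epsilon_v+\log\max\big(1,|u(t)|_v,|y(t)|_v,|\Delta(u(t))|_v^{-1}\big).
$$
Here $\epsilon_v=1$ above a large enough finite set of places of $\Q$ containing $\infty$, and $\epsilon_v=0$ elsewhere. Let $G_{t,v}(Z)=\lim_jd^{-j}\log\|F_t^{(j)}(Z)\|_v$.

\begin{lemma}\label{local}
{\rm(a)} For all $j\ge0$ and $Z\ne0$,
$$
\big|\log\|F^{(j)}_t(Z)\|_v-d^jG_{t,v}(Z)\big|\le Cw_v(t).
$$
{\rm(b)} Let $r\ge1$. For a suitable $C$, the functions $(u,z)$ are analytic coordinates on an open bidisc of radius $\exp(-Crw_v(t))$ about any point $(t,z)$. At every point $(\tilde t,\tilde z)$ of this bidisc, $w_v(\tilde t)\le Cw_v(t)$ and
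$$
\|F^{(r)}_{\tilde t}(\tilde z,1)\|_v\le e^{w_v(t)}\|F^{(r)}_t(z,1)\|_v .
$$
The same inequality holds with $a(\tilde t),a(t)$ in place of $\tilde z,z$.
\end{lemma}
\begin{proof}
The resultant is a unit, so $\log\|F_t(Z)\|_v=d\log\|Z\|_v+O(w_v(t))$. Part (a) follows by telescoping.

The discriminant of $y$ at $t$ has absolute value at least $e^{-Cw_v(t)}$. By Hensel's lemma or Rouch\'e's theorem, $y$ and $1/\Delta$ are analytic functions of $u$, bounded by $e^{Cw_v(t)}$, on a disc of radius $e^{-Cw_v(t)}$. Let $Z_j,\tilde Z_j$ be the iterates of the two initial vectors, and put $\delta_j=\|\tilde Z_j-Z_j\|_v/\|Z_j\|_v$. As long as $\delta_j\le1$,
$$
\delta_{j+1}\le e^{Cw_v(t)}\max\big(\delta_j,|u(\tilde t)-u(t)|_v\big).
$$
Hence $\delta_r\le1$ on a bidisc of the stated radius, which gives (b).
\end{proof}

\subsection{The bifurcation measure and Galois sets}

Let $\omega$ be the Fubini-Study form. The forms $d^{-j}a_j^*\omega$ converge on $B^0(\C)$ to a finite measure with continuous local potentials, whose support is the set where $a$ is active~\cite{De1}. In particular it has no atoms, and $\lim_jd^{-j}\deg a_j>0$. We normalize it to a probability measure $\mu_a$. All preperiodic parameters are algebraic. By a \textit{Galois set} we mean a finite set of preperiodic parameters that is invariant under $\mathrm{Gal}(\overline K/K)$. We use three known results.

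\begin{theorem}\label{known}
{\rm(a) (Call-Silverman~\cite{CS})} The preperiodic parameters have bounded height.

{\rm(b) (Yuan-Zhang~\cite{YZ})} The Galois orbits of any sequence of distinct preperiodic parameters equidistribute to $\mu_a$. Hence, if $V\subset B^0(\C)$ is open and $S_i$ are Galois sets with $|S_i|\to\infty$, then $\liminf|S_i\cap V|/|S_i|\ge\mu_a(V)$.

{\rm(c) (De Th\'elin-Gauthier-Vigny~\cite{DGV})} For $\mu_a$-almost every $t$,
$$
\liminf_{j\to\infty}\frac1j\log\|a_j'(t)\|\ge\frac{\log d}2 .
$$
\end{theorem}

The canonical height of a preperiodic point is zero. So, for a preperiodic parameter $t$ and any algebraic lift $Z_j$ of $a_j(t)$,
\begin{equation}\label{zero height}
\sum_vw_v(t)\le C,\qquad\sum_vG_{t,v}(Z_j)=0 .
\end{equation}
By Lemma~\ref{local}(a), the height of $a_j(t)$ is bounded independently of $j$ and $t$.

We write $\infty$ for the place given by $\overline K\subset\C$. The following averaging principle will be used repeatedly.

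\begin{lemma}\label{average}
Let $S$ be a Galois set. Let $E_v(t)\ge0$, for $t\in S$, be unchanged when $\mathrm{Gal}(\overline K/K)$ acts on $t$ and $v$ simultaneously. If $\sum_vE_v(t)\le A$ for every $t\in S$, then at most $[K:\Q]A|S|/\ell$ elements of $S$ satisfy $E_\infty(t)\ge\ell$.

In particular, if $t\mapsto\xi(t)\in\overline K^{\,*}$ is Galois equivariant and of height at most $A$, then $|\xi(t)|\le e^{-\ell}$ for at most $CA|S|/\ell$ elements of $S$.
\end{lemma}
\begin{proof}
By invariance, the places above the given embedding of $K$ contribute at least $[K:\Q]^{-1}\sum_{t\in S}E_\infty(t)$ to $\sum_{t\in S}\sum_vE_v(t)$. For the last statement take $E_v=\log^+|1/\xi|_v$.
\end{proof}

Let $\Theta\in K[u,z]$ be a non-zero squarefree polynomial with $\Theta(u,c_i)=0$ for all $i$. We fix coordinate discs $U\Subset U^+\Subset B^0(\C)$ for $u$ such that $\mu_a(U)>0$, and such that the leading coefficient and the discriminant of $\Theta$ in $z$ do not vanish on $\overline{U^+}$.

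\section{Verticality of a marked point}\label{vert section}

\subsection{The partial verticalities}

Let $t\in U$ be a regular preperiodic parameter. Put $D_j=\|Df_t^j(a(t))\|$ and
$$
\eta_j=\big(Df_t^j(a(t))\big)^{-1}a_j'(t)\in T_{a(t)}\PP^1 .
$$
For the doubling map on an elliptic surface, the corresponding vectors tend to the verticality of~\cite{MN}. Choose $M\ge1$ bounding $\|Df_t\|$ and $\|\partial f_t/\partial u\|$ on $\overline U\times\PP^1$. From $a_{j+1}'=Df_t\,a_j'+\partial f_t/\partial u$ we get
\begin{equation}\label{recursion}
\|a_j'(t)\|=D_j\|\eta_j\|,\qquad\|\eta_{j+1}-\eta_j\|\le M/D_{j+1}.
\end{equation}

Let $z_j(t')=f^j_{t'}(z_0(t'))$, with $z_0$ as in Definition~\ref{def}. By the simplicity of the roots, any curve of preperiodic points through $(t,a_j(t))$ agrees near that point with the graph of $z_j$. By the chain rule,
\begin{equation}\label{tangent}
t\in\Ba\quad\Longrightarrow\quad a_j'(t)=z_j'(t)\ \textrm{ for all }j\ge0 .
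\end{equation}
In particular, if $t\in\Ba$ and $a_n(t)=a_l(t)$, then $a_n'(t)=a_l'(t)$.

To estimate $D_j$ we use potential theory on the fiber. Let $\nu_t$ be the measure of maximal entropy of $f_t$ and $\chi(t)$ its Lyapunov exponent. Then $\chi(t)\ge\frac12\log d$ (see~\cite{BD}). For $z,w\in\PP^1(\C)$ with lifts $Z,W$, let
$$
[z,w]=\frac{|Z\wedge W|}{\|Z\|_2\|W\|_2},\qquad\gamma_t(z)=G_{t,\infty}(Z)-\log\|Z\|_2 .
$$
The function $\gamma_t$ is bounded and H\"older continuous with some exponent $\alpha\le1$, uniformly for $t\in\overline U$ (see~\cite{Si}). The Arakelov-Green function of $\nu_t$ is
$$
g_t(z,w)=-\log[z,w]+\gamma_t(z)+\gamma_t(w)+r_t ,
$$
where the constant $r_t$ is chosen so that $\int g_t(z,w)\,d\nu_t(w)=0$ for all $z$. The pairing $\langle\sigma,\sigma'\rangle=\iint g_t\,d\sigma\,d\sigma'$ is positive semi-definite on signed measures with continuous potentials. Indeed, it is the usual logarithmic energy on measures of mass zero, and $\nu_t$ lies in its kernel.

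We have $\|Df_t(z)\|=d^{-1}|\det DF_t(Z)|\,\|Z\|_2^2/\|F_t(Z)\|_2^2$. Factoring the determinant gives
$$
\log\|Df_t(z)\|=\chi(t)-\sum_ig_t(z,c_i(t))+2\gamma_t(f_t(z))-2\gamma_t(z),
$$
where the constant term is found by integrating against $\nu_t$. Therefore
\begin{equation}\label{birkhoff}
\log D_j=j\chi(t)-\sum_{i=1}^{2d-2}\sum_{s<j}g_t(a_s(t),c_i(t))+O(1).
\end{equation}

\subsection{The energy of a finite orbit}

Let $\ell_k=k/\log^4k$. Let $g_t^{k}(z,w)$ be obtained from $g_t(z,w)$ by replacing $[z,w]$ with $\max([z,w],e^{-\ell_k})$. Then $g_t\ge g_t^k\ge-C$ for $t\in U$. The next proof combines the determinant method of Baker~\cite{Ba} with the regularization used by Favre and Rivera-Letelier~\cite{FR}.

\begin{proposition}\label{energy}
Let $k$ be large and let $S$ be a Galois set of parameters of length at least $k$. For all but $C|S|/\log^2k$ elements $t\in S\cap U$, we have
$$
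\Big|\sum_{j<k}g_t^{k}(a_j(t),c)\Big|\le\frac{Ck}{\sqrt{\log k}}\qquad\textrm{for every }c\in\PP^1(\C).
$$
\end{proposition}
\begin{proof}
The two components of $F_t^{(i)}$ are coprime, so the ideal they generate contains every form of degree at least $2d^i-1$. For a degree $s\ge1$, the largest $i$ with $2d^i-1\le s$ has $d^i>s/2d$. By induction, the forms of degree $k-1$ have a basis $H_1,\dots,H_k$ in which each $H_l$ is a product of $O(\log k)$ components of iterates of $F_t$. We use conjugate bases for conjugate parameters. By Lemma~\ref{local}(a), for a suitable $C$ and any non-zero $Z_0,\dots,Z_{k-1}$,
$$
E_v:=2(k-1)\sum_jG_{t,v}(Z_j)-2\log|\det(H_l(Z_j))|_v+Cw_v(t)\,k\log k\ \ge\ 0 .
$$
The determinant is a non-zero constant times $\prod_{i<j}Z_i\wedge Z_j$. Hence $E_\infty$ equals $\sum_{i\ne j}g_t([Z_i],[Z_j])$ plus a constant. Integrating against $\nu_t^{\otimes k}$ shows that this constant is non-negative.

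Now let $Z_j$ lift $x_j:=a_j(t)$. These points are distinct, so the product formula and Eq.(\ref{zero height}) give $\sum_vE_v\le Ck\log k$. By Lemma~\ref{average}, all but $C|S|/\log^2k$ elements of $S$ satisfy
\begin{equation}\label{energy bound}
\sum_{i\ne j}g_t(x_i,x_j)\le k\log^3k .
\end{equation}

Let $t\in U$ satisfy Eq.(\ref{energy bound}), and put $X=\sum_jg_t^k(x_j,c)$. The average of $-\log[z,\cdot]$ over the circle $[x,\cdot]=\rho$, for $\rho\le1/2$, is $-\log\max([z,x],\rho)+O(\rho^2)$. Let $\sigma$ be the uniform probability measure on the circle of radius $e^{-\ell_k}$ about $c$. Let $\sigma_j$ be the one on the circle of radius $k^{-2/\alpha}\max([x_j,c],e^{-\ell_k})$ about $x_j$. By the H\"older continuity of $\gamma_t$,
\begin{align*}
\langle\sigma_i,\sigma_j\rangle&\le g_t(x_i,x_j)+O(k^{-2})\quad(i\ne j),&
\langle\sigma_j,\sigma_j\rangle&=g_t^k(x_j,c)+O(\log k),\\
\langle\sigma_j,\sigma\rangle&=g_t^k(x_j,c)+O(k^{-2}),&
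\langle\sigma,\sigma\rangle&=\ell_k+O(1).
\end{align*}
The Cauchy-Schwarz inequality for $\sum_j\sigma_j$ and $\sigma$ gives $X^2\le C\ell_k(k\log^3k+|X|)$, and the proposition follows.
\end{proof}

\section{Returns of the orbit to the critical points}\label{return section}

It remains to show that $g_t^k$ may be replaced by $g_t$ when $c$ is critical. In other words, for most $t$ the orbit should not come within $e^{-\ell_k}$ of a critical point before time $k$.

\subsection{An auxiliary polynomial}

For $0\ne P\in K[u,z]$, let the \textit{size} $s(P)$ be the sum of its total degree and the logarithmic projective height of its coefficients.

\begin{proposition}\label{aux}
There is a constant $C_1$ with the following property. Let
$$
H\ge C_1,\qquad C_1\log H\le\ell\le H,\qquad0<\kappa\le\tfrac14,\qquad\beta=\frac1H+\frac{\kappa\log H}{\ell}.
$$

{\rm(a)} Let $c$ be one of the $c_i$. There are an integer $T\ge1$ and $0\ne P\in K[u,z]$ with $s(P)\le CHT$ such that the following holds for every $j\ge0$ and every Galois set $S$. If $a_j(t)\ne\infty$ and $P$ has multiplicity at most $\kappa T$ at $(u(t),a_j(t))$ for all $t\in S$, then
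$$
\#\{t\in S\cap U:|a_j(t)-c(t)|\le e^{-\ell}\}\le C\beta|S| .
$$

{\rm(b)} Let $t_0\in U^+$. There are an integer $T\ge1$ and $0\ne P\in K[u]$ with $\deg P\le CHT$ such that the following holds for every Galois set $S$. If $P$ has multiplicity at most $\kappa T$ at $u(t)$ for all $t\in S$, then
$$
\#\{t\in S\cap U:|u(t)-u(t_0)|\le e^{-\ell}\}\le C\beta|S| .
$$
\end{proposition}
\begin{proof}
We prove (a) in four steps. The constants $C$ do not depend on $C_1$, which is chosen large at the end.

\textit{Step 1: a space of functions.} Choose $r$ with $H^2\le d^r<dH^2$, and put
$$
(W_0,W_1)=F^{(r)}(a,1)\in R^2,\qquad(Y_0,Y_1)=F^{(r)}(z,1)\in R[z]^2 .
$$
Let $e_1,\dots,e_q\in R$ be a basis of $K(B)$ over $K(a_r)$, so that $q=\deg a_r\ge d^r/C$. Let $h$ be an integer that is large in terms of $H$, $r$ and the $e_i$. Put $b=hd^r$ and $T=\lceil b/H\rceil$, so that $h\le T/H$. The functions
$$
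e_i\,z^l\,W_0^{s}W_1^{h-s}\,Y_0^{s'}Y_1^{h-s'}\qquad(i\le q,\ \ 0\le l<d^r,\ \ 0\le s,s'\le h)
$$
are linearly independent over $K$. This is because $a_r$ and $f^r(z)$ are algebraically independent, and the $e_iz^l$ form a basis of $K(B)(z)$ over $K(a_r,f^r(z))$. Their number is $Q\ge b^2/C$.

Let $\Phi$ be a combination of them with integer coefficients of absolute value at most $X$. Put
$$
N_v(t,z)=\|W(t)\|_v^h\,\|Y(t,z)\|_v^h .
$$
On the bidisc of Lemma~\ref{local}(b) about $(t,z)$,
\begin{equation}\label{sup}
\log|\Phi|_v\le\log N_v(t,z)+\delta_v\log X+Chw_v(t)+\psi_v(t,z).
\end{equation}
Here $\delta_v$ is $1$ at archimedean places and $0$ elsewhere. The term $\psi_v\ge0$ accounts for the factors $e_iz^l$ and does not depend on $h$. If $t$ is a preperiodic parameter and $z=a_j(t)$, then both have bounded height, so $\sum_v\psi_v\le h$ for $h$ large, uniformly in $t$ and $j$. At such a point, Lemma~\ref{local}(a) and Eq.(\ref{zero height}) give
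\begin{equation}\label{N sum}
\sum_v\log N_v(t,z)\le Ch .
\end{equation}

\textit{Step 2: making $\Phi$ small along the critical curve.} Over $U^+$ the bidiscs at $\infty$ may be given a common radius $\rho=H^{-C}$. Write $\Phi=\sum_i\Phi_i(t)(z-c(t))^i$, and consider the seminorm
$$
\|\Phi\|=\max_{i<T}\ \sup_{t\in U^+}\frac{\rho^i|\Phi_i(t)|}{N_\infty(t,c(t))}.
$$
By Eq.(\ref{sup}) and Cauchy's inequality, the quotient is at most $Xe^{Ch}$ for every $i\ge0$. The $\Phi_i$ are regular on $B^0$ and have poles of order at most $Cb$ on $B\setminus B^0$. So the seminorm factors through a real vector space of dimension $D\le CTb\le CQ/H$.

In that space, the ball of radius $Xe^{Ch}$ is covered by $(5Xe^{Ch+\ell T})^D$ sets of diameter $e^{-\ell T}$. If $C_1$ is large then $D\le Q/2$, and this number is less than $X^Q$ for some integer $X$ with
$$
\log X\le C\ell T/H .
$$
The box principle now gives $\Phi\ne0$ with $\|\Phi\|\le e^{-\ell T}$. For $t\in U^+$ and $|z-c(t)|\le Ce^{-\ell}$, summing the Taylor series gives
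\begin{equation}\label{small}
\frac{|\Phi(t,z)|}{N_\infty(t,c(t))}\le2e^{-\ell T}+2Xe^{Ch}\left(\frac{Ce^{-\ell}}\rho\right)^T\le e^{-3\ell T/4},
\end{equation}
again provided that $C_1$ is large.

\textit{Step 3: the polynomial $P$.} Let $P$ be the norm of $\Phi$ from $R[z]$ to $K[u,1/\Delta][z]$, multiplied by a power $\Delta^{O(b)}$ that clears the denominator. As a polynomial in $u,1/\Delta,y,z$, the pair $F^{(r)}(z,1)$ has degree and affine height $O(d^r)$. So $\Phi$ has degree and affine height $O(b+\log X)=O(b)$. The norm is a determinant of fixed order, whence $s(P)\le Cb\le CHT$. Locally, $P$ is a unit times the product of the branches of $\Phi$ over the $u$-line, and all these branches are regular. So the multiplicity of $P$ at $(u(t),z)$ is at least that of $\Phi$ at $(t,z)$.

\textit{Step 4: the product formula.} Let $t\in S$ and $z=a_j(t)$. The multiplicity $m$ of $\Phi$ at $(t,z)$ is at most $\kappa T$. Let $\xi(t)$ be the first non-zero Taylor coefficient of order $m$ in the coordinates $(u,z)$, in lexicographic order. It is Galois equivariant. By Cauchy's inequality, $\log|\xi(t)|_v\le B_v(t)$, where $B_v(t)$ is the right side of Eq.(\ref{sup}) plus $Cmrw_v(t)$. Put $E_v=B_v-\log|\xi|_v\ge0$. By Eq.(\ref{N sum}) and the product formula,
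$$
\sum_vE_v(t)\le\log X+Ch+C\kappa Tr\le C\beta\ell T .
$$

Suppose that $t\in U$ and $|z-c(t)|\le e^{-\ell}$. Then Eq.(\ref{small}) holds at every point $(\tilde t,\tilde z)$ of the bidisc of radius $e^{-\ell}$ about $(t,z)$. Moreover $N_\infty(\tilde t,c(\tilde t))\le e^{Ch}N_\infty(t,z)$ there, by Lemma~\ref{local}(b). As $m\le T/4$, Cauchy's inequality on this bidisc gives
$$
\log|\xi(t)|\le\log N_\infty(t,z)+Ch-\ell T/2 .
$$
Hence $E_\infty(t)\ge\ell T/3$, and Lemma~\ref{average} proves (a).

For (b), omit the variable $z$ and the factors $z^l,Y_0,Y_1$. There are then $Q\ge b/C$ functions. Define the seminorm by the first $T$ Taylor coefficients of $\Phi$ at $t_0$. It factors through a space of dimension at most $2T\le CQ/H$, and the rest of the proof is unchanged.
\end{proof}

\begin{corollary}\label{discs}
For every small enough $\delta>0$, every $u_0\in\C$ and every Galois set $S$,
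$$
\#\{t\in S\cap U:|u(t)-u_0|\le\delta^{C_1}\}\le C\delta|S|+C\delta^{-2}.
$$
\end{corollary}
\begin{proof}
We may assume that $u_0\in u(U^+)$. Apply Proposition~\ref{aux}(b) with $H=1/\delta$, $\ell=C_1\log H$ and $\kappa=\delta$, after removing from $S$ the at most $CH/\kappa$ parameters where $P$ has multiplicity greater than $\kappa T$.
\end{proof}

\subsection{A zero estimate along the orbit}

\begin{lemma}\label{zeros}
Let $P$ be as in Proposition~\ref{aux}{\rm(a)}. There are irreducible $P_1,\dots,P_q\in K[u,z]$ with $\sum_is(P_i)\le CH/\kappa$ such that $P$ has multiplicity greater than $\kappa T$ at no more than $C(H/\kappa)^2$ points outside the curves $P_i=0$.
\end{lemma}
\begin{proof}
Let the $P_i$ be the irreducible factors of $P$ whose exponent is at least $\kappa T/2$. The bound on their sizes follows from Gelfond's inequality (\cite{BG}, Section 1.6 therein).

Write the rest of the divisor of $P$ over $\C$ as $\sum n_i\Gamma_i$, where $n_i<\kappa T/2$. Let $\Gamma_i$ have degree $d_i$ and multiplicity $m_i(x)$ at $x$. By B\'ezout's theorem, $\sum_xm_im_{i'}\le d_id_{i'}$ for $i\ne i'$, and $\sum_xm_i(m_i-1)\le d_i^2$. Thus
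$$
\sum_x\Big(\big(\textstyle\sum_in_im_i(x)\big)^2-\sum_in_i^2m_i(x)\Big)\le(\deg P)^2 .
$$
Every term is non-negative, and each point in question contributes at least $(\kappa T)^2/2$.
\end{proof}

\begin{proposition}\label{returns}
Let $k$ be large and let $S\subset\Ba$ be a Galois set with $N\ge k^{20}$ elements. Put $I=\log N/(2\log d)$. For all but
$$
CN\left(\frac1{\log^2k}+\frac{\log^{18}k}{\log N}\right)
$$
elements $t\in S\cap U$ the following holds: if $j<k$ and $[a_j(t),c_i(t)]<e^{-\ell_k}$ for some $i$, then
\begin{equation}\label{alternative}
j>I\qquad\textrm{and}\qquad\|a_j'(t)\|\le k^C .
\end{equation}
\end{proposition}
\begin{proof}
It suffices to treat one critical point $c$. Apply Proposition~\ref{aux}(a) and Lemma~\ref{zeros} with
$$
H=k\log^2k,\qquad\ell=\ell_k/2,\qquad\kappa=\log^{-7}k .
$$
Then $\sum_is(P_i)\le Ck\log^9k\le k^{3/2}$. Call $(t,j)$ a \textit{return} if $t\in S\cap U$, $j<k$, $a_j(t)\ne\infty$ and $|a_j(t)-c(t)|\le e^{-\ell}$. Every pair in the statement is a return. We sort the returns according to the position of $x=(u(t),a_j(t))$.

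\textit{(i) Points of small multiplicity.} Apply Proposition~\ref{aux}(a) for each $j<k$. The number of returns for which $P$ has multiplicity at most $\kappa T$ at $x$ is at most $Ck\beta N\le CN/\log^2k$.

\textit{(ii) Special parameters.} Discard the parameters lying under the isolated points of Lemma~\ref{zeros}, and those lying under the curves $P_i=0$ with $P_i\in K[u]$. There are at most $k^3$ of them. For every return not yet counted, $x$ now lies on a curve $P_i=0$ with $\deg_zP_i>0$.

For each such $P_i$, consider the following polynomials in $u$: its leading coefficient and its discriminant with respect to $z$, the values $P_i(u,0)$ and $P_i(u,1)$, and the resultant $\mathrm{Res}_z(P_i,\Theta)$. Let $\Xi$ be the set of roots of those that are not identically zero. Then $|\Xi|\le k^4$. Discard every $t$ for which $u(t)$ is within $k^{-5C_1}$ of $\Xi$. By Corollary~\ref{discs} with $\delta=k^{-5}$, we lose at most $Ck^4(k^{-5}N+k^{10})\le CN/k$ parameters.

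\textit{(iii) Curves of small size.} We claim that for a large constant $C_2$, no remaining return has $P_i(x)=0$ with $s:=s(P_i)\le\ell/(C_2\log k)$.

If $P_i$ divides $\Theta$, then $a_j(t)$ and $c(t)$ are roots of $\Theta(u(t),\cdot)$ at distance at most $e^{-\ell}$. By the choice of $U$ they are equal, which is impossible since $t$ is regular.

Otherwise, scale $P_i$ so that one of its coefficients is $1$. The resultant $\mathrm{Res}_z(P_i,\Theta)$ is then a non-zero polynomial of degree and affine height at most $Cs$. Its leading coefficient therefore has absolute value at least $e^{-Cs}$. We have $|P_i(u(t),c(t))|\le e^{Cs-\ell}$, and $|P_i|\le e^{Cs}$ at the other roots of $\Theta(u(t),\cdot)$. So the resultant has absolute value at most $e^{Cs-\ell}$ at $u(t)$. For $C_2$ large, it follows that it has a root within $Ce^{-\ell/(Cs)}\le k^{-5C_1}$ of $u(t)$. This was excluded in (ii).

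The number of $P_i$ of larger size is at most $C(H/\kappa)(\log k)/\ell\le C\log^{14}k$. The curves they define in $B^0\times\mathbb A^1$ have at most $C\log^{14}k$ irreducible components $\Gamma$ over $K$, and each of these dominates $B$. Call $\Gamma$ \textit{preperiodic} if the points of its generic fiber are preperiodic for $f$, and \textit{wandering} otherwise.

We measure degrees of curves by a fixed ample divisor on $B\times\PP^1$. Two curves without a common component then meet in at most $C$ times the product of their degrees. Each $\Gamma$ has degree at most $k^2$. Substituting $F^{(e)}$ into $P_i$ shows that the preimage $f^{-e}(\Gamma)$ has degree at most $Cd^ek^2$.

\textit{(iv) Wandering curves.} Let $\Gamma$ be wandering and $1\le e\le I$. Then $\Gamma\not\subset f^{-e}(\Gamma)$, since otherwise $f^e$ would map the finite generic fiber of $\Gamma$ into itself. So $\Gamma\cap f^{-e}(\Gamma)$ has at most $Cd^ek^4$ points. Remove from $S$ the parameters lying under these points, for all $\Gamma$ and $e$. As $d^I=N^{1/2}$, there are at most $k^5N^{1/2}\le N/k$ of them, and what is left is a Galois set $S'$.

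For $t\in S'$, the times $j$ with $(t,a_j(t))\in\Gamma$ are more than $I$ apart. Hence the Galois sets $S_{\Gamma,j}=\{t\in S':(t,a_j(t))\in\Gamma\}$ satisfy
$$
\sum_{j<k}|S_{\Gamma,j}|\le(1+k/I)N .
$$
The numbers $a_j(t)-c(t)$ are non-zero and of bounded height. By Lemma~\ref{average}, at most $C|S_{\Gamma,j}|/\ell$ elements of $S_{\Gamma,j}$ give a return at time $j$. The number of returns on wandering curves is therefore at most
$$
C\log^{14}k\cdot\frac{(1+k/I)N}{\ell}\le CN\log^{18}k\left(\frac1k+\frac1{\log N}\right).
$$

\textit{(v) Preperiodic curves.} Let $\Gamma$ be preperiodic. It is not the graph of $a_j$, so it meets that graph in at most $Cd^jk^2$ points. After discarding at most $k^3N^{1/2}\le N/k$ more parameters, every return on a preperiodic curve has $j>I$.

Near $(t,a_j(t))$ the curve $\Gamma$ is the graph of $z_j$, so $z_j$ is a root of some $P_i$. By (ii), either $z_j$ is constant, or it extends to a holomorphic function omitting $0$ and $1$ on the disc of radius $k^{-5C_1}$ about $u(t)$. By Montel's theorem and rescaling, $\|z_j'(t)\|\le Ck^{5C_1}$. Since $t\in\Ba$, Eq.(\ref{tangent}) gives Eq.(\ref{alternative}).

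The exceptional set consists of the discarded parameters and of those having a return counted in (i) or (iv).
\end{proof}

\section{Counting the tangencies}\label{count section}

\subsection{Arbitrary families}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le l<n$, let $S$ be the Galois set of all $t\in\Ba$ of length $n$ with $a_n(t)=a_l(t)$. Put $N=|S|$ and $p=n-l$. We show that for large $n$ it is impossible to have
\begin{equation}\label{large}
\log N\ge\tfrac12(\log n)^{20}.
\end{equation}
This gives $|\Ba(n)|\le C+n^2\exp(\frac12(\log n)^{20})$, which implies the theorem. So assume Eq.(\ref{large}). We will choose constants $\tau,\varepsilon,k_0$ in this order, independently of $n$, and then take $n$ large.

\textit{Step 1: choice of a parameter.} The multiplier $\lambda(t)$ of the cycle is a product of $p$ numbers of bounded height, and $\lambda(t)\ne1$. Choose $0<\tau\le1/2$ so small that $(2M)^\tau\le d^{1/24}$ and that, whenever $p<\tau n$,
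\begin{equation}\label{multiplier}
|1-\lambda(t)|\ge d^{-n/24}
\end{equation}
for all but $\mu_a(U)N/8$ elements of $S$. This is possible by Lemma~\ref{average}. Put $\theta=\tau\log d/8$.

Let $\varepsilon>0$ be small and $k_0\ge1/\varepsilon$ be large. Define the \textit{scales} $k_0<k_1<\dots<k_q=n$ by $k_{i+1}=\min(n,\lceil(1+\varepsilon)k_i\rceil)$. Apply Propositions~\ref{energy} and~\ref{returns} at every scale. By Eq.(\ref{large}), the total number of exceptions is at most
$$
CN\sum_i\left(\frac1{\log^2k_i}+\frac{\log^{18}k_i}{\log N}\right)\le\frac{CN}{\varepsilon}\left(\frac1{\log k_0}+\frac1{\log n}\right)\le\frac{\mu_a(U)N}8
$$
when $k_0$ is large. By Theorem~\ref{known}(c), for $k_0$ large the open set
$$
V=\{t\in U:\|a_{k_0}'(t)\|>d^{k_0/3}\}
$$
has measure greater than $\mu_a(U)/2$. By Theorem~\ref{known}(b), $|S\cap V|\ge\mu_a(U)N/2$ for $n$ large. We can therefore fix $t\in S\cap V$ that is not exceptional at any scale, and that satisfies Eq.(\ref{multiplier}) if $p<\tau n$. Write $\chi=\chi(t)$.

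\textit{Step 2: growth up to the first close return.} Call a time $s<n$ \textit{deep} if $[a_s(t),c_i(t)]<e^{-\ell_k}$ for some $i$, where $k$ is the first scale greater than $s$. Let $k_0\le J\le n$, and suppose that no time $s<J$ is deep.

For $k_0\le j\le J$, let $k^-\le j\le k^+$ be the scales nearest to $j$ on each side. Let $c$ be a critical point of $f_t$. Since $\ell_k$ is increasing, $g_t(a_s(t),c)=g_t^{k^+}(a_s(t),c)$ for $s<j$. For $k_0$ large, the bound in Proposition~\ref{energy} is at most $\varepsilon k$. Using $g_t\ge g_t^k\ge-C$, we obtain
$$
-\varepsilon k^--C(j-k^-)\le\sum_{s<j}g_t(a_s(t),c)\le\varepsilon k^++C(k^+-j).
$$
By Eq.(\ref{birkhoff}), if $\varepsilon$ is small enough in terms of $\theta$,
\begin{equation}\label{growth}
e^{(\chi-\theta)j}\le D_j\le e^{(\chi+\theta)j}\qquad(k_0\le j\le J).
\end{equation}
Since $t\in V$, we have $\|\eta_{k_0}\|\ge d^{k_0/3}e^{-(\chi+\theta)k_0}$. On the other hand, Eq.(\ref{recursion}) gives $\|\eta_j-\eta_{k_0}\|\le Ce^{-(\chi-\theta)k_0}$. As $\theta\le\log d/16$ and $\chi\ge\frac12\log d$, for $k_0$ large we conclude that
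\begin{equation}\label{vertical}
\tfrac23\|\eta_{k_0}\|\le\|\eta_j\|\le\tfrac43\|\eta_{k_0}\|,\qquad\|a_j'(t)\|\ge d^{(j-k_0)/3}\qquad(k_0\le j\le J).
\end{equation}

\textit{Step 3: there is no deep time.} Suppose that $J$ is the first deep time. By Proposition~\ref{returns}, $J>I$ and $\|a_J'(t)\|\le n^C$. For $n$ large we have $I\ge2k_0$, so Eq.(\ref{vertical}) gives $\|a_J'(t)\|\ge d^{I/6}=N^{1/12}$. This contradicts Eq.(\ref{large}). Hence Eq.(\ref{growth}) and Eq.(\ref{vertical}) hold with $J=n$.

\textit{Step 4: the end of the orbit.} Since $t\in\Ba$, we have $a_n'(t)=a_l'(t)$. If $l<k_0$, then $\|a_l'(t)\|$ is bounded independently of $n$, contrary to Eq.(\ref{vertical}). So $l\ge k_0$.

Suppose that $p\ge\tau n$. Then $D_n/D_l=\|\eta_l\|/\|\eta_n\|\le2$. But Eq.(\ref{growth}) gives
$$
\log(D_n/D_l)\ge p\chi-2\theta n\ge\tfrac14\tau n\log d ,
$$
a contradiction for $n$ large.

Suppose that $p<\tau n$, so that $l>n/2$. The chain rule along the cycle gives $\|a_n'(t)-\lambda(t)a_l'(t)\|\le pM^p\le d^{n/24}$. By Eq.(\ref{multiplier}), $\|a_l'(t)\|\le d^{n/12}$. For $n$ large this contradicts Eq.(\ref{vertical}), and the proof is complete.
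\end{proof}

\subsection{Marked points that are active at a stable parameter}\label{stable section}

\begin{proof}[Proof of Theorem~\ref{stable}]
Take $U$ to be a disc of $J$-stable parameters with $\mu_a(U)>0$. We use the following consequences of the theorem of Ma\~n\'e-Sad-Sullivan and Lyubich (\cite{Mc}, Theorem 4.2 therein). If $U$ is small, no critical point is active on $U$, every repelling periodic point continues holomorphically over $U$ and remains repelling, and the periods of the other cycles divide a fixed integer $p_0$.

Since $\mu_a$ has no atoms, we may shrink $U$ so as to avoid any discrete set while keeping $\mu_a(U)>0$. We can thus arrange the following.

(1) Distinct critical points stay distinct over $U$, and each critical point that is preperiodic over $K(B)$ has constant preperiod and period.

(2) The fixed points of $f_t^{p_0}$ form disjoint holomorphic graphs $\zeta(t)$, along each of which the local degree of $f_t^{p_0}$ is constant. Moreover, $\zeta(t)$ is the only preimage of $\zeta(t)$ under $f_t^{p_0}$ within a fixed distance of it.

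Let $c$ be a critical point that is not preperiodic over $K(B)$. It cannot land on a repelling cycle at a point of $U$, since it would be active there. Let $\zeta$ be as in (2), and consider the set of $t\in U$ such that $f_t^{jp_0}(c(t))=\zeta(t)$ for some $j$. Suppose that it accumulates in $U$. By normality and the identity theorem, $f_t^{jp_0}(c(t))\to\zeta(t)$ locally uniformly. By (2), on any compact subdisc the set is then defined by a single value of $j$, and so it is finite there. This is a contradiction, so the set is discrete. Shrinking $U$ again, we may assume:

(3) A critical point that is not preperiodic over $K(B)$ is not preperiodic at any $t\in U$.

The periodic points now form pairwise disjoint holomorphic graphs over $U$. We claim that the same is true of the $i$-th preimage of each cycle. If it holds for $i$, then by (1) and (3) the graph of each critical value is either one of these graphs or disjoint from all of them. So the $(i+1)$-st preimage has a constant number of points in each fiber, and it is again a union of disjoint graphs over the disc $U$.

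Thus all preperiodic points lie on pairwise disjoint holomorphic graphs over $U$. Any three of these graphs are omitted by the others, so by Montel's theorem they form a normal family. Their derivatives are therefore bounded by a constant $A$ on a disc $U'\Subset U$ with $\mu_a(U')>0$. By Eq.(\ref{tangent}), $\Ba$ does not meet the open set
$$
\{t\in U':\|a_j'(t)\|>A\textrm{ for some }j\}.
$$
This set has positive measure by Theorem~\ref{known}(c). Since $\Ba$ is Galois invariant, it is finite by Theorem~\ref{known}(b).
\end{proof}

Finally, we return to elliptic surfaces. Let $\sigma$ be a non-torsion section of a non-isotrivial elliptic surface over $\overline\Q$, and let $a=x(\sigma)$ in a Weierstrass model. Let $f$ be the Latt\`es family induced by multiplication by $2$ or by $3$. Both families are $J$-stable everywhere, and all their cycles are repelling. Suppose that $\sigma(t)$ has finite order at least $3$. Then $t$ is regular for the first family unless the order is a power of $2$, in which case it is regular for the second. As $x$ is a local isomorphism at $\sigma(t)$, the number $m_t$ is the order of contact of $\sigma$ with a torsion multisection, that is, its Betti multiplicity at $t$. Theorem~\ref{stable} therefore shows that this multiplicity equals $1$ at all but finitely many torsion parameters. It does not give the explicit count of~\cite{UU2} and~\cite{MN}, which also includes the non-torsion parameters.

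\end{document}
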